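\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Explicit bounds for filled Julia sets]{Filled Julia sets are computable in explicitly bounded time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit bound, in terms of the separation of periodic points, on the number of iterations needed to draw an arbitrary polynomial filled Julia set. It follows that one oracle machine, with an explicit running time, computes the filled Julia sets of all polynomials without parabolic cycles. We also show that a polynomial with algebraic coefficients has a computable Julia set.
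\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Julia sets of polynomials}
For background in complex dynamics see \cite{Mil}. Throughout the paper
$$p(z)=z^d+a_{d-1}z^{d-1}+\dots+a_0,\qquad d\geq 2,\qquad R\geq\max\Big\{4,\;2\sum|a_j|\Big\}.$$
Any polynomial is made monic by a linear change of variable which can be computed from its coefficients, so our computability statements extend to the non-monic case. For $|z|\geq R$ we have
\begin{equation}\label{escape}
\tfrac12|z|^d\leq|p(z)|\leq\tfrac32|z|^d,\quad\text{and hence}\quad |p(z)|\geq2|z|.
\end{equation}
The open sets
$$V_M=\{z\in\CC:\ |p^M(z)|<R\},\qquad M\geq 0,$$
are therefore nested. By the maximum principle their components are simply connected. Their intersection is the {\it filled Julia set} $K=K_p$, and $J_p=\partial K_p$ is the {\it Julia set}.

A cycle is {\it parabolic} if its multiplier is a root of unity. Thus $p$ has no parabolic cycles exactly when all the polynomials $p^q(z)-z$ have simple roots. By Sullivan's theorem \cite{Sul} and the classification of periodic Fatou components, every interior point of $K$ eventually lands in an attracting basin, a parabolic basin, or a Siegel disk. We use this fact only in \S\ref{conclusion}.

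Our estimates are expressed through the following quantity, which is finite for every $p$.

\begin{defn}
Let $\Lambda(N)=\Lambda_p(N)$ be the least positive integer such that, for each $q\leq N$, any two distinct fixed points of $p^q$ are at least $1/\Lambda(N)$ apart. Set
$$\Phi(N)=\Phi_p(N)=\max\{2^N,\Lambda_p(N)\}.$$
\end{defn}

\noindent
The function $\Phi$ is non-decreasing. We write $\Phi^{\circ k}$ for its $k$-th iterate, and $\exp_k$ for the $k$-th iterate of $x\mapsto 2^x$. Further, $B(z,r)$ is an open disk, $\DD_r=B(0,r)$, and $\DD=\DD_1$. Hyperbolic metrics have curvature $-1$.

\subsection*{Computability of subsets of the plane}
We work in the model of computable analysis used in \cite{BBY1,BY3}. A {\it $2^{-n}$-approximation} of a compact set is a finite union of closed disks, with dyadic centers and radii, whose Hausdorff distance to the set is less than $2^{-n}$. A machine {\it computes} the set if it outputs such an approximation on input $n$. Its {\it running time} is the number of steps it takes to produce the whole approximation.

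An oracle machine $M^\phi$ sees the coefficients of $p$ only through an oracle $\phi$, which returns them to any requested finite precision. The computation is {\it uniform} on a class of polynomials if the same machine serves the whole class. When the coefficients are algebraic they can also be given {\it exactly}, by minimal polynomials and isolating disks.

\subsection*{Statements of Results}
Binder, Braverman and Yampolsky \cite{BBY1} constructed, in each degree, an oracle machine which computes $K_p$ whenever $K_p$ has empty interior. We prove the following.

\begin{thm}\label{mainthm}
There is an integer $C=C(d)$, computable from $d$, with the following properties.
\begin{itemize}
\item[(a)] Let $p$ be any monic polynomial of degree $d$, and let $2^n\geq R$. Then every point at distance at least $2^{-n}$ from $K_p$ leaves $\DD_R$ within
$$T=\Phi_p^{\circ Cn}(1)$$
iterations. That is, $K_p\subset V_T\subset\{z:\dist(z,K_p)<2^{-n}\}$.
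\item[(b)] A single oracle machine $M^\phi$, given $d$, computes $K_p$ for every $p$ without parabolic cycles. For $2^n\geq R$ its running time is at most $\Phi_p^{\circ Cn}(1)$.
\end{itemize}
\end{thm}

\noindent
A parabolic cycle forces $K_p$ to have interior, so (b) contains the theorem of \cite{BBY1}. Some restriction in (b) is unavoidable: a uniformly computable map is continuous, while $p\mapsto K_p$ is discontinuous at $z^2+1/4$ because of parabolic implosion \cite{Do}.

The strongest general result known to us is due to Braverman and Yampolsky \cite{BY2,BY3}. They proved that every filled Julia set is computable, by a machine which depends on $p$ and is supplied with combinatorial information on its non-repelling cycles. They also showed that two machines cover all non-parabolic quadratics, one on the Mandelbrot set and one off it. Part (b) uses one machine for all degrees and needs no such information.

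The algorithms of \cite{BBY1,BY2,BY3} halt for qualitative reasons, and come with no bound on the running time. Polynomial time bounds are known for special classes, including hyperbolic and parabolic maps \cite{Ret,Brv}, maps with non-recurrent critical orbits \cite{Du}, and Collet--Eckmann maps, hence almost all real quadratics \cite{DY1}. In the other direction, there are Cremer quadratics \cite{DY2} and real quadratics \cite{RY2} whose Julia sets have arbitrarily high complexity. As far as we know, Theorem~\ref{mainthm} is the first bound that applies to all polynomials.\footnote{A power lower bound for the Green function, which would give $T=O(n)$, is asserted in \cite{Pr} whenever $K_p$ has interior. It cannot hold in this generality. For $z^2+1/4$ and small $x>0$, the point $1/2+x$ is at distance of order $x^2$ from $K_p$ and needs of order $1/x$ iterations to escape.} It shows that a filled Julia set can have extremely high complexity only if distinct periodic points come extremely close together. This does not happen for typical or for algebraic coefficients:

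\begin{thm}\label{towerthm}
For each $d$ there is a constant $C'$ such that $K_p$ is computed in time $\exp_{C'n}(1)$, for all sufficiently large $n$, in each of the following cases:
\begin{itemize}
\item by the machine $M^\phi$, for Lebesgue almost every monic $p$ of degree $d$;
\item by a single ordinary Turing machine which reads the exact coefficients, for every monic $p$ of degree $d$ with algebraic coefficients, parabolic or not.
\end{itemize}
\end{thm}

\noindent
These bounds are primitive recursive, but they are far too large for practical use, and they do not improve the polynomial bounds in the special classes listed above.

Unlike $K_p$, the Julia set $J_p$ may be non-computable \cite{BY1}, even when the coefficients are computable numbers \cite{BY3}. That such examples cannot be algebraic was known in the quadratic family under an unproved hypothesis, the ``Conditional Implication'' (see \cite{RY1}). We prove this unconditionally and in all degrees.

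\begin{thm}\label{juliathm}
A single Turing machine computes $J_p$ from the exact coefficients of any polynomial $p$ with algebraic coefficients.
\end{thm}

\section{Proof of the Main Theorem}

\subsection*{Idea of the proof}
Let $z$ be at a definite distance from $K$. For $z\in V_M$, denote by $\rad_M(z)$ the conformal radius at $z$ of the component of $V_M$ containing $z$. This number is non-increasing in $M$, and it is bounded below until $z$ is about to escape. We show that it must drop by a definite factor in every sufficiently long interval of time. This can happen only $O(n)$ times.

If the radius does not drop, then the orbit of $z$ returns to within a bounded hyperbolic distance of itself after an explicitly bounded time (Proposition~\ref{area}). This is a finite form of Sullivan's theorem. The mechanism behind it, that removing the critical values from a punctured sphere costs a bounded amount of hyperbolic area, is taken from Ye's recent proof of that theorem \cite{Ye}. We then show that an escaping orbit cannot keep making such returns for long (Proposition~\ref{chain}). This is a finite form of the classification of periodic components, and its last step is modelled on the classical snail lemma and flower theorem \cite{Mil}.

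\medskip
We begin with some elementary estimates. Let $F=p^q$, $D=d^q$ and $E=2(3R)^D$. Since $F$ is monic, factoring $F(z)-y$ shows that
\begin{equation}\label{monic}
F(B(x,r))\supset B(F(x),r^D).
\end{equation}
The fixed points of $F$ lie in $\DD_R$, so $|F(z)-z|\leq(3R)^D$ on $\DD_{R+2}$. By the Cauchy estimates,
\begin{equation}\label{cauchy}
|F'|,\ |F'-1|,\ |F''|\leq E\quad\text{on }\DD_{R+1}.
\end{equation}

\begin{lem}\label{harnack}
Suppose $\dist(z,K)\geq\ve$, and let $B=B(z,\ve/6)$. Then the sets $p^k(B)$, $k\geq0$, are pairwise disjoint. If $z\in V_{M+3}$, then $B\subset V_M$.
\end{lem}

\begin{proof}
The Green function $G=\lim d^{-k}\log^+|p^k|$ is subharmonic on $\CC$, is positive and harmonic off $K$, and satisfies $G\circ p=d\,G$. Harnack's inequality gives $5/7\leq G/G(z)\leq7/5$ on $B$. If $p^k(u)=p^l(v)$ with $u,v\in B$ and $k<l$, then $G(u)\geq2G(v)$. This is impossible, since $(7/5)^2<2$.

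By (\ref{escape}), $|G(u)-\log|u||\leq\log2$ for $|u|\geq R$. Hence $G\geq\frac12\log R$ off $\DD_R$, and $G\leq\frac32\log R$ on $\DD_R$. If $z\in V_{M+3}$ and $u\in B$, then
$$G(p^M(u))\leq\tfrac75\cdot\tfrac18\cdot\tfrac32\log R<\tfrac12\log R,$$
so $u\in V_M$.
\end{proof}

\begin{prop}\label{area}
There are constants $t\geq1$, $\alpha\in(0,1)$ and $C_1\in\NN$, computable from $d$, with the following property. Let $m\geq0$, $L=4d^{m+C_1}$ and $M\geq L$. Suppose that $z\in V_M$ and
$$\rad_M(z)\geq\alpha\rad_m(z).$$
Then for some $0\leq i<j\leq L$ the points $p^i(z)$ and $p^j(z)$ lie in one component of $V_{M-j}$, at hyperbolic distance less than $2t$ in that component.
\end{prop}

\begin{proof}
Define $\tau\in(0,1)$ by requiring that the hyperbolic area of $\DD_{\tau^2}$ in $\DD$ be $2\pi(d+2)d^{d-1}$. Set
$$t=\log\frac{1+\tau}{1-\tau},\qquad\alpha=\sqrt{\frac{2\tau}{1+\tau^2}}.$$
By Schottky's theorem with explicit constants \cite[Chapter 1]{Ahl}, we can compute $C_1$ so that every holomorphic $h:\DD\to\CC\setminus\{\pm1\}$ with $|h(0)|<1$ satisfies $|h|<2^{C_1}$ on $\DD_\alpha$. Put $m'=m+C_1$, and
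$$P=\bigcup_{j=0}^{m'}p^{-j}(\{\pm R\}),\qquad X=\CC\setminus P.$$
Then $|P|\leq4d^{m'}=L$ and $V_M\subset V_{m'}\subset X$. Let $\mu_X$ be the hyperbolic area of $X$, regarded as a measure on $\CC$. By Gauss--Bonnet its total mass is $2\pi(|P|-1)<2\pi L$.

For $0\leq j\leq L$, let $B_j$ be the hyperbolic disk of radius $t$ about $p^j(z)$ in the component of $V_{M-j}$ containing this point. These sets are simply connected, and $p(B_j)\subset B_{j+1}$ by the Schwarz Lemma. Since $V_{M-i}\subset V_{M-j}$ for $i<j$, it suffices to show that two of them intersect.

\medskip\noindent
{\it Step 1: $B_0$ has large area in $X$.}
Let $\Pi:\DD\to X$ be a universal covering with $\Pi(0)=z$. The function $p^{m'}\circ\Pi$ omits $\pm R$, so its modulus is less than $2^{C_1}R$ on $\DD_\alpha$. By (\ref{escape}), $\Pi(\DD_\alpha)\subset V_m$. Therefore $\rad_m(z)\geq\alpha|\Pi'(0)|$, and $\rad_M(z)\geq\alpha^2|\Pi'(0)|$.

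Let $\psi$ be a Riemann map from $\DD$ onto the component of $V_M$ containing $z$, with $\psi(0)=z$. Lift it as $\psi=\Pi\circ\omega$, with $\omega(0)=0$. Then $|\omega'(0)|\geq\alpha^2$. The Schwarz--Pick Lemma, applied to $\omega(u)/u$, gives
$$\Big|\frac{\omega(u)}{u}\Big|\geq\frac{\alpha^2-\tau}{1-\alpha^2\tau}=\tau\qquad\text{for }|u|=\tau.$$
Hence $\omega(\DD_\tau)\supset\DD_{\tau^2}$. Since $\psi$ is injective, $\Pi$ is injective on $\omega(\DD)$. As $B_0=\psi(\DD_\tau)$, we obtain
\begin{equation}\label{bigarea}
\mu_X(B_0)\geq2\pi(d+2)d^{d-1}.
\end{equation}

\noindent
{\it Step 2: disjoint disks would all have definite area.}
Let $Y$ be obtained from $X$ by removing the critical values of $p$ and the points $p(\pm R)$. At most $d+1$ points are removed, so $\nu=\mu_Y-\mu_X$ is a non-negative measure of mass at most $2\pi(d+1)$. The domain $Z=p^{-1}(Y)$ is contained in $X$, and $p:Z\to Y$ is a covering, hence a local isometry. Therefore, if $p$ is at most $k_j$-to-one on $B_j$,
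$$\mu_X(B_j)\leq\mu_Z(B_j)\leq k_j\,\mu_Y(B_{j+1})=k_j\big(\mu_X(B_{j+1})+\nu(B_{j+1})\big).$$
Suppose that $B_0,\dots,B_L$ are pairwise disjoint. If $B_{j+1}$ contains no critical value, we may take $k_j=1$, because $B_{j+1}$ is simply connected. For the remaining indices, of which there are at most $d-1$, take $k_j=d$. By induction and (\ref{bigarea}),
$$\mu_X(B_j)\geq d^{-(d-1)}\mu_X(B_0)-\sum_{i=1}^{j}\nu(B_i)\geq2\pi\qquad(0\leq j\leq L).$$
The total mass of $\mu_X$ is then at least $2\pi(L+1)$, a contradiction.
\end{proof}

\begin{prop}\label{chain}
There is an absolute constant $c\in\NN$ with the following property. Let $0<\ve\leq1$, $t\geq1$, $0\leq i<j\leq L$, and $\dist(z,K)\geq\ve$. Suppose that $p^i(z)$ and $p^j(z)$ lie in one component of $V_N$, at hyperbolic distance less than $2t$. Then
$$N\leq\exp_c(Q),\qquad\text{where }Q=\max\{d,t,L,R,1/\ve,\Lambda(L)\}.$$
\end{prop}

\begin{proof}
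Put $q=j-i$, let $F=p^q$, $D$ and $E$ be as above, and let $w_l=F^l(p^i(z))$. None of the points $w_l$ belongs to $K$. Let $\psi$ be a Riemann map from $\DD$ onto the given component of $V_N$, with $\psi(0)=w_0$ and $\psi(a)=w_1$, where $0<a<1$. Let $H\subset\DD$ be the hyperbolic disk of radius $2t+1$ about $0$. For $0\leq l\leq N/q$ define
$$g_l=F^l\circ\psi:\DD\to\DD_R,\qquad S_l=g_l(H),\qquad\gamma_l=g_l|_{[0,a]}.$$
Thus $\gamma_l$ is a path in $S_l$ from $w_l$ to $w_{l+1}$. By the Schwarz--Pick Lemma its Euclidean length $|\gamma_l|$ is at most $Rt$.

Set $\ve_1=(\ve/6)^{d^i}$, $\eta=\ve_1/(2R)$, and $B=B(z,\ve/6)$. The Schwarz Lemma and (\ref{monic}) give $\psi(\DD_\eta)\subset B(w_0,\ve_1)\subset p^i(B)$. By Lemma~\ref{harnack},
\begin{equation}\label{disjoint}
\text{the sets }g_l(\DD_\eta)\text{ are pairwise disjoint},\qquad w_{l+1}\notin g_l(\DD_\eta),\qquad|w_1-w_0|\geq\ve_1.
\end{equation}

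\noindent
{\it Step 1: few of the sets $S_l$ are large.}
For $0<\sigma\leq1$ put
$$\kappa=\frac{e^{-4t-1}}{3\log(2/\eta)},\qquad b(\sigma)=3R\Big(\frac{\sigma}{6R}\Big)^{1/\kappa}<R.$$
For $u\in[0,a]$ let $m_u(v)=(v+u)/(1+uv)$, and note that $m_u(\DD_\eta)\subset H$. We claim that
\begin{equation}\label{open}
\diam S_l\geq\sigma\quad\Longrightarrow\quad g_l(m_u(\DD_\eta))\supset B(g_l(u),b(\sigma)).
\end{equation}
Suppose that a point $y$ of the disk on the right is omitted. Then $h=(g_l\circ m_u-y)/(3R)$ has modulus less than $1$ on $\DD$ and has no zeros in $\DD_\eta$. Harnack's inequality for $-\log|h|$ gives $|h|\leq|h(0)|^{1/3}$ on $\DD_{\eta/2}$. The set $m_u^{-1}(H)$ lies in $\DD_x$, where $x=\tanh(2t+\frac12)$, and $\log(1/x)\geq e^{-4t-1}$. By the three circles theorem, $|h|\leq|h(0)|^\kappa$ on $\DD_x$. Hence $\diam S_l\leq6R|h(0)|^\kappa<\sigma$, which proves the claim.

Taking $u=0$ and comparing areas with the help of (\ref{disjoint}), we get
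\begin{equation}\label{few}
\#\{l\leq N/q:\ \diam S_l\geq\sigma\}\leq(R/b(\sigma))^2.
\end{equation}

\noindent
{\it Step 2: the sets $g_l(\DD_\eta)$ are not much smaller than the paths $\gamma_l$.}
Put $\sigma_0=1/(20E)$. We first show that $F$ is injective on $S_l$ whenever $\diam S_l<\sigma_0$. If $|F'(w_l)|\leq1/2$, then $|F'|\leq0.7$ on $B(w_l,4\sigma_0)$ by (\ref{cauchy}). Since $|F(w_l)-w_l|<\sigma_0$, this disk is mapped into itself, contradicting $w_l\notin K$. So $|F'(w_l)|>1/2$. As $F'$ differs from $F'(w_l)$ by at most $1/20$ on $B(w_l,\sigma_0)\supset S_l$, injectivity follows.

Now put
$$\sigma_1=\min\{\ve_1,b(\sigma_0)^D\},\qquad b_1=b(\sigma_1),\qquad\theta=\frac{b_1}{4Rt}\,e^{-4Rt/b_1}<1.$$
Given $l\leq N/q$, let $k\leq l$ be the largest index with $\diam S_k\geq\sigma_1$. It exists because $\diam S_0\geq\ve_1$. By (\ref{open}) and (\ref{monic}), $\diam S_m\geq\sigma_0$ implies $\diam S_{m+1}\geq\sigma_1$. Hence $\diam S_m<\sigma_0$ for $k\leq m<l$, and so $U=F^{l-k}$ is injective on $S_k$.

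By (\ref{open}), $S_k$ contains the $b_1$-neighborhood of $\gamma_k$, and $g_k(\DD_\eta)\supset B(w_k,b_1)$. Bieberbach's inequality gives $|U''/U'|\leq4/b_1$ along $\gamma_k$, so
$$|\gamma_l|\leq Rt\,e^{4Rt/b_1}|U'(w_k)|.$$
By the Koebe $1/4$ Theorem, $g_l(\DD_\eta)\supset B(w_l,b_1|U'(w_k)|/4)\supset B(w_l,\theta|\gamma_l|)$. Together with (\ref{disjoint}), this shows that for $l\leq N/q$
\begin{equation}\label{thick}
\text{the disks }B(w_l,\theta|w_{l+1}-w_l|)\text{ are pairwise disjoint, and }\ \theta|\gamma_l|\leq|w_{l+1}-w_l|.
\end{equation}

\noindent
{\it Step 3: the orbit comes close to a fixed point.}
Define, in this order,
$$s=\frac1{\Lambda(L)},\qquad\delta=s^D,\qquad I=\Big\lceil\frac{144}{\theta^2\delta^2}\Big\rceil,\qquad\beta=\frac1{8I},$$
$$r=\frac{s\beta}{20DE},\qquad\rho=\min\Big\{\frac{\ve_1}5,\frac{\theta r}{20E}\Big\}.$$
We will prove that
\begin{equation}\label{Nbound}
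N/q<(R/b(\rho^D))^2+I.
\end{equation}
This implies the proposition. Indeed, $q\leq Q$, and each of the numbers
$$D,\ E,\ \ve_1^{-1},\ \eta^{-1},\ \kappa^{-1},\ \sigma_0^{-1},\ \sigma_1^{-1},\ b_1^{-1},\ \theta^{-1},\ \delta^{-1},\ I,\ r^{-1},\ \rho^{-1},\ b(\rho^D)^{-1}$$
is bounded by a fixed number of exponentials of the maximum of $Q$ and its predecessors.

Suppose that (\ref{Nbound}) fails. By (\ref{few}) there is $k$ with $k+I\leq N/q$ and $\diam S_k<\rho^D$. Note that $k\geq1$, since $\diam S_0\geq\ve_1$. As $|F(w_k)-w_k|<\rho^D$, and $F(u)-u$ is monic of degree $D$, some fixed point of $F$ lies within $\rho$ of $w_k$. Translate this point to the origin, so that $0<|w_k|<\rho$, and write
$$F(u)=u+u^{\nu+1}A(u),\qquad A(0)\neq0,\qquad\nu\geq0,\qquad\lambda=F'(0).$$
The monic polynomial $A$ has fewer than $D$ roots, all of modulus at least $s$. From this and (\ref{cauchy}) we get, for $|u|\leq r$,
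\begin{equation}\label{local}
|A(0)|\geq\delta,\qquad\Big|\frac{A(u)}{A(0)}-1\Big|\leq\frac1{10},\qquad|F(u)-\lambda u|\leq\frac E2|u|^2\leq\beta|u|.
\end{equation}

The paths $\gamma_l$ prevent the orbit from jumping into a small neighborhood of $0$:
\begin{equation}\label{back}
\text{if }|\lambda|\geq1,\ 1\leq l\leq k\text{ and }|w_l|\leq2\rho,\text{ then }|w_{l-1}|<r.
\end{equation}
To see this, note that $|w_{l+1}-w_l|\leq2E\rho$ by (\ref{cauchy}). So by (\ref{thick}), $|u|\leq2\rho+2E\rho/\theta\leq r/5$ along $\gamma_l$. On the circle $|u|=r$ we have $|F(u)|\geq r/2$. Since $F\circ\gamma_{l-1}=\gamma_l$, the path $\gamma_{l-1}$ does not meet this circle. It ends at $w_l$, inside the circle, so it also starts inside.

\medskip\noindent
{\it Step 4: no value of $\lambda$ is possible.}

\smallskip\noindent
{\it Case $|\lambda|\leq1-\beta$.} By (\ref{local}), $F$ maps $\DD_r$ into itself. Thus $w_k\in K$, a contradiction.

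\smallskip\noindent
{\it Case $|\lambda|\geq1+\beta$.} Here $|F(u)|\geq|u|$ on $\DD_r$. By (\ref{back}) and downward induction, $|w_l|<\rho$ for all $l\leq k$. Then $|w_1-w_0|<2\rho<\ve_1$, contradicting (\ref{disjoint}).

\smallskip\noindent
{\it Case $1-\beta<|\lambda|<1+\beta$ and $\lambda\neq1$.} Here $\nu=0$, and on $\DD_r$ the map $F$ multiplies moduli by a factor between $1-2\beta$ and $1+2\beta$. By the choice of $\beta$, for $k\leq l\leq k+I$ we have
$$\tfrac12|w_k|\leq|w_l|\leq2|w_k|,\qquad|w_{l+1}-w_l|=|w_lA(w_l)|\geq\tfrac14\delta|w_k|.$$
By (\ref{thick}), the disk $B(0,3|w_k|)$ contains $I+1$ disjoint disks of radius $\theta\delta|w_k|/4$. Comparing areas gives $I+1\leq144/(\theta\delta)^2$, contrary to the choice of $I$.

\smallskip\noindent
{\it Case $\lambda=1$.} Here $1\leq\nu<D$. Put $\zeta(u)=-1/(\nu A(0)u^\nu)$. For $0<|u|\leq r$ the number $x=u^\nu A(u)$ satisfies $\nu|x|\leq DEr/2\leq1/40$, and
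$$\zeta(F(u))-\zeta(u)=\frac{A(u)}{A(0)}\cdot\frac{1-(1+x)^{-\nu}}{\nu x}.$$
Both factors are within $1/10$ of $1$, so
\begin{equation}\label{fatou}
|\zeta(F(u))-\zeta(u)-1|\leq1/4.
\end{equation}
Suppose that $\Re\zeta(w_k)\geq0$. If $w_k,\dots,w_{k+m-1}$ lie in $\DD_r$, then
$$|\zeta(w_{k+m})|\geq|\zeta(w_k)+m|-\frac m4\geq\frac{|\zeta(w_k)|+m}{\sqrt2}-\frac m4\geq\frac{|\zeta(w_k)|}2,$$
and therefore $|w_{k+m}|\leq2|w_k|<r$. By induction the orbit is bounded, a contradiction.

Suppose instead that $\Re\zeta(w_k)<0$. If $|w_l|\leq2\rho$ for $k-m<l\leq k$, where $1\leq m\leq k$, then $w_{k-m}\in\DD_r$ by (\ref{back}). The same estimate, with $\zeta(w_k)-m$ in place of $\zeta(w_k)+m$, gives $|w_{k-m}|\leq2|w_k|<2\rho$. By induction $|w_1-w_0|\leq4\rho<\ve_1$, contradicting (\ref{disjoint}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}(a)]
Let $\ve=2^{-n}$ and $\dist(z,K)\geq\ve$. Take $t,\alpha,C_1,c$ from the two propositions, and define
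$$k_0=n+\lceil d+t+C_1\rceil,\qquad M_0=\Phi^{\circ k_0}(1),\qquad M_{k+1}=\Phi^{\circ(c+5)}(M_k).$$
Since $M_0\geq2^{k_0}$, every $M_k$ is at least $\max\{d,t,C_1,R,1/\ve\}$. We claim that
\begin{equation}\label{drop}
z\in V_{M_{k+1}}\quad\Longrightarrow\quad\rad_{M_{k+1}}(z)<\alpha\rad_{M_k}(z).
\end{equation}
Put $m=M_k$ and $L=4d^{m+C_1}\leq\exp_3(m)$. The number $Q$ of Proposition~\ref{chain} is at most $\Phi^{\circ4}(m)$, so $M_{k+1}>L+\exp_c(Q)$. If (\ref{drop}) failed, Proposition~\ref{area} would give indices $i<j\leq L$ to which Proposition~\ref{chain} applies with $N=M_{k+1}-j>\exp_c(Q)$. This is impossible.

Choose an integer $k_1=O(n)$ with $\alpha^{k_1}\leq2^{-2n-3}$. Suppose that $z\in V_{M_{k_1}+3}$. By Lemma~\ref{harnack} and (\ref{drop}),
$$\ve/6\leq\rad_{M_{k_1}}(z)\leq\alpha^{k_1}R\leq\ve/8,$$
which is absurd. So $z$ leaves $\DD_R$ within $M_{k_1}+3\leq\Phi^{\circ(k_0+(c+5)k_1+1)}(1)$ iterations. The exponent is at most $C_0n$, with an integer $C_0$ computable from $d$.
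\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}(b)]
Let $x_1,\dots,x_D$ be the roots of $p^q(z)-z$, with multiplicity, where $D=d^q$. The product
$$\Delta_q=\prod_{i\neq j}(x_i-x_j)$$
is a polynomial in $a_0,\dots,a_{d-1}$ with integer coefficients. Since $|x_i|<R$, for $i\neq j$ we have
\begin{equation}\label{disc}
|x_i-x_j|\geq|\Delta_q|\,(2R)^{-D^2}.
\end{equation}
The machine first reads from the oracle an admissible integer value of $R$, at most twice the least admissible value. It replaces $n$ by $\max\{n+2,\lceil\log_2R\rceil\}$, and then proceeds as follows.

\begin{itemize}
\item[(I)] Set $N_0=2^n+d$. Given $N_k$, evaluate each $\Delta_q$, $q\leq N_k$, with increasing precision, until the relative error is certified to be at most $1/2$. Use (\ref{disc}) to obtain an integer $\Lambda'\geq\Lambda(N_k)$, and set $N_{k+1}=\max\{2^{N_k},\Lambda'\}$. Stop at $T=N_{C_0n}$.
\item[(II)] Put $F=p^{T+1}$ and $E=2(3R)^{d^{T+1}}$. Take a dyadic square grid in $\DD_{R+1}$ of mesh comparable to, and at most, $\min\{2^{-n},1/E\}$. At each grid point evaluate $|F|$ with error less than $1$. Keep the point if the result is less than $R+2$.
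\item[(III)] Output the union of the closed disks of radius $2^{-n}$ about the points kept.
\end{itemize}

\noindent
{\bf Termination.} As $p$ has no parabolic cycles, $|\Delta_q|\geq\Lambda(q)^{-D^2}>0$. So each evaluation in (I) ends, and we may take $\Lambda'\leq(4R\Lambda(N_k))^{d^{2N_k}}$. Since $N_k\geq R+d$, both $N_{k+1}$ and the time needed to find it are at most $\Phi^{\circ c'}(N_k)$, with $c'$ an absolute constant. The time spent in (II) and (III) is bounded by a fixed number of exponentials of $T$. The total is at most $\Phi^{\circ Cn}(1)$, for a suitable $C\geq C_0$ computable from $d$.

\medskip\noindent
{\bf Correctness.} We have $T\geq\Phi^{\circ C_0n}(1)$, because $\Phi$ is non-decreasing. A kept point satisfies $|F|<R+3<2R$. By (\ref{escape}) it lies in $V_T$, so by part (a) it is within $2^{-n}$ of $K$. Conversely, by (\ref{cauchy}), the grid point nearest to a point of $K$ satisfies $|F|<R+1$, and is kept. Thus the output contains $K$ and is within $2^{-n+1}$ of it. This is better than the precision originally requested.
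\end{proof}

The absence of parabolic cycles was used only to bound $\Lambda$. Such a bound can also be computed if one knows the number of distinct roots of $p^q(z)-z$: approximate the roots until they split into that many separated clusters. This number is determined for all $q$ by finitely many integers attached to the parabolic cycles. So part (a) also gives a new proof of the theorem of \cite{BY2} that every $K_p$ is computable.

\begin{proof}[Proof of Theorem~\ref{towerthm}]
In both cases we show that $\Lambda(N)\leq\exp_3(N)$ for all $N$ beyond some $N_p$. Then $\Phi^{\circ k}(1)\leq\exp_{3k}(N_p)$ for all $k$, which gives the required bound.

Fix a ball in coefficient space centered at $z^d$, and a value of $R$ admissible throughout it. On this ball the function $u_q=D^2\log(2R)-\log|\Delta_q|$ is non-negative and superharmonic. At the center $\Delta_q$ is a non-zero integer. Hence the average of $u_q$ over the ball is at most $D^2\log(2R)$, and the set where $u_q>q^2D^2\log(2R)$ has relative measure at most $q^{-2}$. By the Borel--Cantelli Lemma and (\ref{disc}), almost every $p$ has no parabolic cycles and satisfies $|x_i-x_j|\geq(2R)^{-q^2d^{2q}}$ for all large $q$. Now apply Theorem~\ref{mainthm}(b).

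Next let the coefficients be algebraic. From their description we compute a bound $g$ on the degree of the field they generate, an integer $m\geq1$ such that all $ma_j$ are algebraic integers, and an integer $R'$ which is an admissible radius for every Galois conjugate of $p$. For a non-archimedean absolute value, a point with $|x|>\max_j\{1,|a_j|\}$ has $|p(x)|=|x|^d$, and is not periodic. Hence $mx$ is an algebraic integer for every periodic point $x$. All conjugates of $x$ lie in $\DD_{R'}$.

If $x\neq y$ are fixed by $p^q$, then $m(x-y)$ is a non-zero algebraic integer of degree at most $gD^2$. Its norm has modulus at least $1$, so $|x-y|\geq(2mR')^{-gD^2}$. Therefore
$$\Lambda(N)\leq(2mR')^{gd^{2N}}.$$
Run the preceding algorithm with this bound as $\Lambda'$ in (I). No hypothesis on parabolic cycles is then needed.
\end{proof}

\section{Conclusion.}\label{conclusion}

We have seen that Siegel disks obstruct neither the uniform computation of $K_p$ nor an explicit estimate of its cost. We do not know whether the number of iterates of $\Phi$ in Theorem~\ref{mainthm} must grow with $n$. It would also be interesting to replace the tower in Theorem~\ref{towerthm} by a fixed number of exponentials.

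To draw $J_p$ one must in addition recognize the interior points of $K_p$, and here Siegel disks are a real obstruction \cite{BY1}. For Diophantine rotation numbers the obstruction disappears. The reason is the following explicit form of Siegel's theorem, which we prove by the standard Newton scheme (compare \cite{SM}).

\begin{lem}\label{kam}
Let $\mu\in\NN$ and $|\lambda|=1$, and suppose that $|\lambda^k-1|\geq k^{-\mu}/\mu$ for all $k\geq1$. For $0<\delta<1/2$ put
$$A=4\mu(\mu+1)!,\qquad\ve(\mu,\delta)=2^{-\mu-4}(\delta/16)^{\mu+3}/A.$$
Let $g(u)=\lambda u+O(u^2)$ be holomorphic on $\DD$, with $|g(u)-\lambda u|\leq\ve(\mu,\delta)$. Then every orbit of $g$ starting in $\DD_{1-\delta}$ stays in $\DD$.
\end{lem}

\begin{proof}
We describe one step of the scheme. Suppose that $g(u)=\lambda u+e(u)$ on $\DD_\rho$, where $1/2\leq\rho\leq1$, $e(u)=\sum_{k\geq2}e_ku^k$ and $|e|\leq\ve$. Let $0<\eta<1/16$, and assume that $x=A\eta^{-\mu-3}\ve\leq1$. The series $v(u)=\sum e_ku^k/(\lambda^k-\lambda)$ solves $v(\lambda u)-\lambda v(u)=e(u)$. On $\DD_{\rho-\eta}$,
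$$|v|,\ |v'|\leq2\mu\ve\sum_{k\geq1}k^{\mu+1}(1-\eta)^{k-1}\leq2\mu(\mu+1)!\,\eta^{-\mu-2}\ve=x\eta/2.$$
So $H=\mathrm{id}+v$ is injective on $\DD_{\rho-\eta}$, and its image contains $\DD_{\rho-2\eta}$. Since $\ve\leq\eta/2$, the map $\tilde g=H^{-1}\circ g\circ H$ is defined on $\DD_{\rho-4\eta}$. Its error term $\tilde e(u)=\tilde g(u)-\lambda u$ satisfies
$$\tilde e(u)=v(\lambda u)-v(\lambda u+\tilde e(u))+e(u+v(u))-e(u).$$
Hence $|\tilde e|\leq\frac12|\tilde e|+(\ve/\eta)(x\eta/2)$, that is, $|\tilde e|\leq x\ve$.

Iterate this step with $\rho_0=1$ and $\eta_k=2^{-k}\delta/16$. Then $x_0=2^{-\mu-4}$ and $x_{k+1}=2^{\mu+3}x_k^2\leq x_k/2$, while all the radii exceed $1-\delta/2$. The composed changes of variable differ from the identity by at most $\sum\eta_k/2=\delta/16$. A limit $\Psi:\DD_{1-\delta/2}\to\DD$ of them satisfies $g(\Psi(u))=\Psi(\lambda u)$. Its image is invariant under $g$, and contains $\DD_{1-\delta}$ by Rouch\'e's theorem.
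\end{proof}

We also need a consequence of Baker's theorem on linear forms in logarithms \cite[Theorem 3.1]{Bak}, applied to $k\log\lambda-2j\log(-1)$. {\it If $\lambda$ is algebraic, $|\lambda|=1$, and $\lambda$ is not a root of unity, then an integer $\mu$ as in Lemma~\ref{kam} can be computed from $\lambda$.}

\begin{proof}[Proof of Theorem~\ref{juliathm}]
We may assume that $p$ is monic. We first show how to enumerate open disks whose union is the interior of $K$. Go through all periodic points $x$. Let $F=p^q$, where $q$ is the period of $x$, and let $\lambda=F'(x)$. This number is algebraic, so we can decide which of the following cases holds, if any.

\begin{itemize}
\item[(I)] If $|\lambda|<1$, use (\ref{cauchy}) to find a disk about $x$ which $F$ maps into itself, and list it.

\item[(II)] If $\lambda$ is a root of unity, replace $F$ by an iterate with multiplier $1$, and translate $x$ to $0$. Compute exactly the data $\nu$ and $A$ of Step 3 in the proof of Proposition~\ref{chain}, and a rational $r>0$ small enough that (\ref{fatou}) holds for $0<|u|\leq r$. List the open set $\{0<|u|<r/2,\ \Re\zeta(u)>0\}$. It lies in $K$, by the estimate following (\ref{fatou}). Every orbit of $F$ which converges to $0$ without landing on it has $\Re\zeta\to+\infty$, and so enters this set.

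\item[(III)] If $|\lambda|=1$ and $\lambda$ is not a root of unity, compute $\mu$. Search through all rationals $\delta\in(0,1/2)$ and $m>0$, and all polynomials $h(u)=x+\sum_{k\geq1}h_ku^k$ with Gaussian rational $h_k$, for those satisfying
$$\min_{|u|,|v|\leq1+\delta}\Big|\frac{h(u)-h(v)}{u-v}\Big|>m,\qquad\max_{|u|\leq1}|F(h(u))-h(\lambda u)|<m\,\ve(\mu,\delta).$$
When these strict inequalities hold, they can be verified in finite time. In that event list $h(\DD_{1-\delta})$.
\end{itemize}

In (III), $h$ is injective on $\DD_{1+\delta}$, and $\ve(\mu,\delta)<\delta$. By Rouch\'e's theorem $g=h^{-1}\circ F\circ h$ is defined on $\DD$, with $|g(u)-\lambda u|<\ve(\mu,\delta)$. Also $g(0)=0$ and $g'(0)=\lambda$. So $h(\DD_{1-\delta})\subset K$ by Lemma~\ref{kam}.

Conversely, let $y$ lie in a Siegel disk centered at $x$, and let $\varphi$ be a conformal map from $\DD$ onto this disk with $F(\varphi(u))=\varphi(\lambda u)$. Choose $\rho$ and a rational $\delta\in(0,1/2)$ with $\rho(1+\delta)<1$ and $y\in\varphi(\DD_{\rho(1-\delta)})$. The function $\varphi(\rho u)$ satisfies both inequalities for some $m$. Hence so does every sufficiently close polynomial approximation $h$, and for such $h$ we have $y\in h(\DD_{1-\delta})$.

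By the classification of Fatou components, the listed sets and their iterated preimages exhaust the interior of $K$. Each of them is an effectively enumerable union of open disks. The same is true of $\CC\setminus K=\bigcup_M\{|p^M|>R\}$. We can therefore enumerate open disks $U_1,U_2,\dots$ whose union is $\CC\setminus J_p$.

We finish as in \cite{BBY1}. Enumerate dyadic points $y_1,y_2,\dots$ which approximate all the repelling periodic points to within $2^{-n-2}$. Search for $k$ such that $\overline{\DD_R}$ is covered by the disks $U_i$ and $B(y_i,2^{-n-1})$, $i\leq k$. Output the union of the closures of the disks of the second kind.

\medskip\noindent
{\bf Termination.} Repelling periodic points are dense in $J_p$, so the two families together cover the plane. By compactness a suitable $k$ exists, and it will be found.

\medskip\noindent
{\bf Correctness.} The disks $U_i$ miss $J_p$, so the output contains $J_p$. Every point of the output is within $2^{-n-1}+2^{-n-2}<2^{-n}$ of $J_p$.
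\end{proof}

\begin{thebibliography}{BBY1}

\bibitem[Ahl]{Ahl} L. Ahlfors, {\it Conformal invariants: topics in geometric function theory}, McGraw-Hill, 1973.

\bibitem[Bak]{Bak} A. Baker, {\it Transcendental number theory}, Cambridge University Press, 1975.

\bibitem[BBY]{BBY1} I. Binder, M. Braverman, M. Yampolsky, {\it Filled Julia sets with empty interior are computable}, arXiv:math/0410580.

\bibitem[Brv]{Brv} M. Braverman, {\it Parabolic Julia sets are polynomial time computable}, Nonlinearity {\bf 19} (2006), 1383--1401.

\bibitem[BY1]{BY1} M. Braverman, M. Yampolsky, {\it Non-computable Julia sets}, J. Amer. Math. Soc. {\bf 19} (2006), 551--578.

\bibitem[BY2]{BY2} M. Braverman, M. Yampolsky, {\it On computability of Julia sets: answers to questions of Milnor and Shub}, arXiv:math/0604175.

\bibitem[BY3]{BY3} M. Braverman, M. Yampolsky, {\it Computability of Julia sets}, arXiv:math/0610340.

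\bibitem[Do]{Do} A. Douady, {\it Does a Julia set depend continuously on the polynomial?}, Proc. Sympos. Appl. Math. {\bf 49}, Amer. Math. Soc., 1994, 91--138.

\bibitem[Du]{Du} A. Dudko, {\it Computability of the Julia set. Nonrecurrent critical orbits}, arXiv:1109.2946.

\bibitem[DY1]{DY1} A. Dudko, M. Yampolsky, {\it Almost every real quadratic polynomial has a poly-time computable Julia set}, arXiv:1702.05768.

\bibitem[DY2]{DY2} A. Dudko, M. Yampolsky, {\it On computational complexity of Cremer Julia sets}, arXiv:1907.11047.

\bibitem[Mil]{Mil} J. Milnor, {\it Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem[Pr]{Pr} F. Protin, {\it {\L}S condition for filled Julia sets in $\CC$}, arXiv:1707.07359.

\bibitem[Ret]{Ret} R. Rettinger, {\it A fast algorithm for Julia sets of hyperbolic rational functions}, Electron. Notes Theor. Comput. Sci. {\bf 120} (2005), 145--157.

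\bibitem[RY1]{RY1} C. Rojas, M. Yampolsky, {\it Computable geometric complex analysis and complex dynamics}, arXiv:1703.06459.

\bibitem[RY2]{RY2} C. Rojas, M. Yampolsky, {\it Real quadratic Julia sets can have arbitrarily high complexity}, arXiv:1904.06204.

\bibitem[SM]{SM} C. L. Siegel, J. Moser, {\it Lectures on celestial mechanics}, Springer, 1971.

\bibitem[Sul]{Sul} D. Sullivan, {\it Quasiconformal homeomorphisms and dynamics I}, Ann. of Math. {\bf 122} (1985), 401--418.

\bibitem[Ye]{Ye} Z. Ye, {\it Hyperbolic area of Fatou components and new proofs of no-wandering-domain theorems}, arXiv:2609.23834.

\end{thebibliography}

\end{document}
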